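# Attainability of the Wasserstein speed limit on entropy production with one-body potentials and harmonic springs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least entropy production of a many-body overdamped system controlled only by one-body potentials and tunable harmonic springs on the edges of a fixed graph. For every connected graph, the infimum equals the speed limit given by the $L^2$-Wasserstein path length. For general distributions, this limit was previously known to be attainable only with control of the full many-body potential. The same protocols approach every set of partial entropy productions allowed by arbitrary forces, even if the particles have different temperatures. In particular, the optimal finite-time Maxwell's demon can be approached without nonconservative forces. We also derive a strictly tighter speed limit for protocols of bounded stiffness. We illustrate the results with an $n$-body correlated state on a chain and with a system attached to two heat baths.

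## I. Introduction

Optimal transport gives the finite-time second law a geometric form. The entropy production of an overdamped system is bounded from below by the squared $L^2$-Wasserstein distance between its initial and final distributions, divided by the duration [1–3]. M. Nakazato and S. Ito sharpened this speed limit by replacing the distance with the length of the path actually followed, and derived corresponding bounds for subsystems [4]. The theory has since been developed for nonconservative driving [5], jump processes [6] and information processing [7–9]. In particular, T. Kamijima *et al.* found the optimal trade-off between the partial entropy productions of two subsystems [8].

The protocols known to saturate these bounds assume full control. For $n$ particles, the optimal potential is in general a function of all $n$ positions that does not split into few-body terms. The optimal demon of Ref. [8] also requires a nonconservative force.

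Limited control has been studied for potentials with a few parameters [10], quadratic systems [11] and individually trapped particles at low noise [12]. Several results show that restrictions cause additional dissipation. Modular operations lose correlations irreversibly [13,14]. In slowly driven spin systems, reaching the lowest dissipation requires long-range interactions [15]. Conservative forces let heat leak between baths of different temperatures [16], and local quadratic systems must dissipate to maintain long-range conditional correlations [17]. These results suggest that a locally controlled system should obey a stronger speed limit that depends on its interaction graph. To our knowledge, the least entropy production under local control has not been determined for general distributions.

This paper determines it for one-body potentials and tunable springs on any connected graph. We show that the bound of Ref. [4] is the exact infimum in this class, for every path and at every duration. The whole trade-off among the partial entropy productions is also the same as with arbitrary forces. The infimum is in general approached only as the stiffness diverges, and we prove a tighter speed limit at finite stiffness.

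Our construction borrows three ideas. Compressing a density into small cells and steering these as a finite set of points is used in controllability theory [18–20], where neither thermal noise nor dissipation is at issue. Copying information and later undoing the copy comes from reversible computation [21]. Velocity fields defined as conditional averages over Gaussian-smoothed paths appear in stochastic interpolants [22]. The step that we add is the use of short spring pulses to write the whole configuration into each coordinate, and to let trajectories cross, at vanishing entropy production.

The paper proceeds as follows. Section II fixes the setting and recalls the known bounds. In Sec. III, we state the main result, construct the protocol and derive the bound at finite stiffness. Section IV treats subsystems and Maxwell's demon. Section V gives two examples, and Sec. VI discusses the limitations. The estimates that complete the proof are in Appendices A–D.

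## II. Review on entropy production and optimal transport

### A. Fokker–Planck equation and spring protocols

We consider $n\ge2$ coordinates $x=(x_1,\dots,x_n)\in\mathbb R^n$. Coordinate $i$ has mobility $\mu_i$, temperature $T_i$ and diffusion constant $D_i=\mu_iT_i$, with $k_{\rm B}=1$. The distribution obeys

$$
\partial_tp_t=-\nabla\cdot(\nu p_t),\qquad \nu_i=\mu_iF_i-D_i\partial_i\ln p_t .\tag{1}
$$

A *protocol* is a force field $F(x,t)$ on $0\le t\le\tau$ that is smooth apart from finitely many jumps in time and grows at most linearly in $x$. It need not be conservative. The partial and total entropy productions are

$$
\Sigma_i=\frac1{D_i}\int_0^\tau dt\int dx\,\nu_i^2p_t,\qquad \Sigma=\sum_i\Sigma_i .\tag{2}
$$

We write $|v|_D^2=\sum_iv_i^2/D_i$ and $\|v\|^2=\int dt\int dx\,|v|_D^2p_t$, with the time integral taken over the interval under discussion. Thus $\Sigma=\|\nu\|^2$.

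Throughout, we assume that $p_0\le C_0g$ for some $C_0\ge1$, where $g$ is a centered Gaussian density with covariance $s^2I$. This includes all nondegenerate Gaussians and all bounded densities of compact support.

Let $G$ be a graph on $\{1,\dots,n\}$. A *spring protocol* is a protocol $F=-\nabla V$ with

$$
V(x,t)=\sum_iU_i(x_i,t)+\frac12\sum_{\{i,j\}\in G}J_{ij}(t)(x_i-x_j)^2 .\tag{3}
$$

The one-body potentials $U_i$ are arbitrary, and the spring constants may have either sign. Equivalently,

$$
F_i=\varphi_i(x_i,t)+\sum_jJ_{ij}(t)x_j,\tag{4}
$$

where the $\varphi_i$ are arbitrary and $J$ is symmetric and supported on the edges of $G$.

### B. Wasserstein distance and random paths

We absorb the diffusion constants into the Wasserstein distance,

$$
\mathcal W(p,q)^2=\min_\Pi\int|x-y|_D^2\,\Pi(dx,dy),\tag{5}
$$

where $\Pi$ ranges over couplings of $p$ and $q$. Let $\mathcal L_t$ be the length of the curve of distributions up to time $t$ in this distance. The speed limit of Ref. [4] then reads

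$$
\Sigma\ge\int_0^\tau dt\,\dot{\mathcal L}_t^2\ge\frac{\mathcal L_\tau^2}{\tau}\ge\frac{\mathcal W(p_0,p_\tau)^2}{\tau}.\tag{6}
$$

A *random path* $Y$ is a random absolutely continuous curve in $\mathbb R^n$. Its partial actions are

$$
\mathcal A_i[Y]=\frac1{D_i}\,\mathbb E\int_0^\tau dt\,\dot Y_i^2 .\tag{7}
$$

We use two standard facts [23, Theorems 8.2.1 and 8.3.1].

First, let $p_t$ be a weakly continuous solution of a continuity equation whose velocity $v$ satisfies $\int dt\int|v|^2p_t<\infty$. Then there is a random path with $Y_t\sim p_t$ and $\dot Y_t=v(Y_t,t)$. This is the superposition principle.

Second, for a curve with square-integrable Wasserstein speed, the minimum of $\sum_i\mathcal A_i$ over random paths with these marginals is $\int dt\,\dot{\mathcal L}_t^2$.

## III. Entropy production of spring protocols

### A. Exact form of the speed limit

Our main result is the following.

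**Result 1.** *Let $G$ be connected. Let $(p_t^*)_{0\le t\le\tau}$ be probability distributions such that $p_0^*=p_0$ and $p_\tau^*$ has a density, and let $a_1,\dots,a_n\ge0$. The following statements are equivalent.*

*(i) There is a sequence of protocols, started from $p_0$, along which $p_t\to p_t^*$ weakly for every $t$ and*

$$
\limsup\Sigma_i\le a_i\qquad(i=1,\dots,n).\tag{8}
$$

*(ii) There is a random path with $Y_t\sim p_t^*$ for every $t$ and $\mathcal A_i[Y]\le a_i$ for every $i$.*

*(iii) Statement (i) holds with spring protocols on $G$, and $p_\tau\to p_\tau^*$ both in $L^1$ and in $\mathcal W$.*

*In (iii), one can also require that at most one spring is on at a time and that the total time during which any spring is on tends to zero.*

For a curve with square-integrable speed, let $\Sigma_{\min}$ be the smallest limit of $\Sigma$ along spring protocols that approach it. Result 1 and the second fact of Sec. II B give

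$$
\Sigma_{\min}=\int_0^\tau dt\,\dot{\mathcal L}_t^2 .\tag{9}
$$

This equals $\mathcal L_\tau^2/\tau$ at constant speed, and $\mathcal W(p_0,p_\tau^*)^2/\tau$ on a geodesic. Every bound in Eq. (6) is therefore sharp already for a nearest-neighbor chain. Connectivity is necessary, since components of $G$ that start independent remain independent.

The implication (iii)⇒(i) is trivial, and (i)⇒(ii) is standard. The superposition principle assigns to each protocol a random path with $\mathcal A_i=\Sigma_i$. These paths have a fixed initial law and bounded actions, so their laws are tight on $C([0,\tau];\mathbb R^n)$. Any limit has the marginals $p_t^*$, and it satisfies $\mathcal A_i\le a_i$ by lower semicontinuity.

The new statement is (ii)⇒(iii), to which we now turn.

### B. Construction of the protocol

The protocol has three stages. During a short interval $[0,\delta]$, one-body potentials gather the distribution into narrow wells on a fine grid. During $[\tau-\delta,\tau]$, they release it from another grid. Appendix B shows that both stages cost little.

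In between, we keep the distribution close to

$$
q_t(x)=\sum_\omega\gamma_\omega\,\mathcal N_\epsilon\big(x-z^\omega(t)\big).\tag{10}
$$

Here $\mathcal N_\epsilon$ is the centered Gaussian density with covariance $\epsilon^2I$, the label $\omega$ takes finitely many values, and $\gamma_\omega>0$. The trajectories $z^\omega$ are continuous, piecewise linear and independent of $\epsilon$. They will approximate the random path $Y$. The difficulty is that the motion required of coordinate $i$ depends on $\omega$, whereas $U_i$ depends only on $x_i$.

For given spring constants, define

$$
R_i^\omega=\dot z_i^\omega+\frac{D_i}{\epsilon^2}z_i^\omega-\mu_i\sum_jJ_{ij}z_j^\omega .\tag{11}
$$

Let $\langle\cdot\rangle_{x_i}$ be the average over $\omega$ with weights proportional to $\gamma_\omega e^{-(x_i-z_i^\omega)^2/2\epsilon^2}$. We apply the force

$$
\mu_iF_i=\langle R_i\rangle_{x_i}-\frac{D_i}{\epsilon^2}x_i+\mu_i\sum_jJ_{ij}x_j,\tag{12}
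$$

which has the form (4).

Put $\rho=\epsilon^{9/10}$. Appendix C shows that this force reproduces the flow (10) as $\epsilon\to0$, provided that two conditions hold with a constant $C$ independent of $\epsilon$.

**(L1)** The springs satisfy $|J_{ij}|\le C\rho/\epsilon^2$ and vanish outside a set $\mathcal T$ of times of measure at most $C\rho$.

**(L2)** For each $t$ and $i$, one of the following holds for all pairs of labels with $|z_i^\omega-z_i^{\omega'}|\le4\rho$:

- (a) $|R_i^\omega-R_i^{\omega'}|\le C\,\mathbf 1_{\mathcal T}(t)$;
- (b) $z_j^\omega=z_j^{\omega'}$ for every $j\ne i$.

We now show that these conditions impose no real restriction. Take any finite family of piecewise linear trajectories on $[2\delta,\tau-2\delta]$, running from points $A^\omega$ to points $B^\omega$. Different labels may share an end point. After an arbitrarily small perturbation of the vertices, we extend the family to $[\delta,\tau-\delta]$ so that $z^\omega(\delta)=A^\omega$, $z^\omega(\tau-\delta)=B^\omega$, and (L1) and (L2) hold. The speeds in the two added windows will be at most one. We use three operations, and all springs not mentioned are off.

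*Shear.* Let $c^\omega$ be the current positions, and choose an edge $\{i,j\}$. Keep the other coordinates fixed and set

$$
z_i^\omega=c_i^\omega+\frac{\kappa}{T_i}c_j^\omega,\qquad z_j^\omega=c_j^\omega+\frac{\kappa}{T_j}c_i^\omega,\tag{13}
$$

where $\kappa$ increases linearly in time from $0$ to $\kappa_0$. Take $\kappa_0$ so small that labels with different $c_i$ stay a fixed distance apart in coordinate $i$, and likewise for $j$. For a large constant $M$, set $J_{ij}=\kappa/\epsilon^2$ while $\kappa\le M\rho$, and $J_{ij}=0$ afterwards. This pulse satisfies (L1).

During the pulse, Eq. (11) becomes

$$
R_i^\omega=\frac{\dot\kappa}{T_i}c_j^\omega+\frac1{\epsilon^2}\Big(D_i-\frac{\mu_i\kappa^2}{T_j}\Big)c_i^\omega .\tag{14}
$$

Labels within $4\rho$ in coordinate $i$ have the same $c_i$, so their values of $R_i$ differ by a bounded amount. After the pulse, if $M$ is large enough, such labels also have the same $c_j$, and their values of $R_i$ are equal. The same argument applies to $j$. In a fixed coordinate $l$, labels within $4\rho$ have equal $z_l$ and hence equal $R_l$. Thus (L2a) holds for every coordinate.

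After the shear, two labels that differed in either coordinate $i$ or $j$ differ in both. Since $G$ is connected, $n$ sweeps through all edges make any two distinct positions differ in every coordinate.

*Split.* Suppose that distinct positions differ in coordinate 1. Enumerate the labels by integers $\iota(\omega)$ and set $z_1^\omega=c_1^\omega+\kappa\,\iota(\omega)$, keeping the other coordinates fixed. If the final value of $\kappa$ is small, labels that come within $4\rho$ in coordinate 1 started from the same point. Hence (L2b) holds for coordinate 1, and (L2a) holds for the fixed coordinates. Afterwards all labels occupy distinct positions.

*Crossing.* Suppose that $z_i^\omega-z_i^{\omega'}$ has a simple zero at some time, and that no other pair of labels coincides in any coordinate at that time. Choose a neighbor $j$ of $i$. While $|z_i^\omega-z_i^{\omega'}|\le4\rho$, set

$$
J_{ij}=\frac{T_i}{\epsilon^2}\,\frac{z_i^\omega-z_i^{\omega'}}{z_j^\omega-z_j^{\omega'}} .\tag{15}
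$$

The denominator stays away from zero, so (L1) holds. Equation (11) gives $R_i^\omega-R_i^{\omega'}=\dot z_i^\omega-\dot z_i^{\omega'}$, which is bounded. No other pair is within $4\rho$, so (L2a) holds.

In the window $[\delta,2\delta]$, we perform $n$ sweeps of shears, one split, and $n$ further sweeps. All labels then differ in every coordinate. A final small linear displacement, during which no coordinates meet, brings them to generic positions. The number of moves is fixed, and their amplitudes can be as small as we like. In the window $[\tau-2\delta,\tau-\delta]$, we run the corresponding construction for $B^\omega$ backwards. This changes only the sign of $\dot z$, so the verification above still applies.

On the central interval, give the trajectories common break times and perturb their vertices. On each segment, every difference $z_i^\omega-z_i^{\omega'}$ is an affine function of time. Let two distinct differences have end values $(\alpha_0,\alpha_1)$ and $(\beta_0,\beta_1)$. They can vanish simultaneously only if $\alpha_0\beta_1-\alpha_1\beta_0=0$, and this expression is a nonzero polynomial in the vertices. For generic vertices, therefore, the only coincidences are finitely many crossings of the kind treated above.

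This establishes (L1) and (L2), with at most one spring on at a time. Appendix D joins the three stages and completes the proof of Result 1.

The construction also covers particles in $\mathbb R^d$, $d\ge2$, with arbitrary one-particle potentials and isotropic springs. Treat each Cartesian component as a vertex. Bilinear terms between components of one particle belong to its own potential, and an isotropic spring performs the shear (13) on $d$ disjoint edges at once. In Eq. (15), take $j$ to be another component of the same particle. Ordinary attractive springs then suffice, and the particles interact only in the two short windows.

### C. Tighter speed limit at finite stiffness

The preceding protocol is very stiff. We now show that this cannot be avoided in general.

Assume that the geodesic from $p_0$ to $p_\tau^*$ has smooth positive densities $p_t^*$ and velocity $v_i=D_i\partial_i\phi$. Assume also that $\phi$ is smooth, has bounded second derivatives in $x$, and solves $\partial_t\phi+|v|_D^2/2=0$ on $[0,\tau]$. These assumptions hold for Gaussian end points. The force that generates this flow is $F_i^*=T_i\partial_i(\phi+\ln p_t^*)$.

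By Eq. (4), every spring force satisfies, for $i\ne j$,

$$
\partial_jF_i=\partial_iF_j,\qquad \nabla\partial_jF_i=0,\qquad \partial_jF_i=0\ \text{ if }\{i,j\}\notin G .\tag{16}
$$

**Result 2.** *Suppose that $F^*$ violates one of Eqs. (16) at some point. Then there are a ball and constants $c,C>0$, independent of the protocol, with the following property. Every spring protocol with $|F|,|\nabla F|\le K$ on this ball satisfies*

$$
\Sigma\ge\frac{\mathcal W(p_0,p_\tau^*)^2}{\tau}+\frac{c}{(1+K)^2}-C(\Delta+\Delta^2),\tag{17}
$$

*where $\Delta=\mathcal W(p_\tau,p_\tau^*)$ is the error in the final state.*

To prove this, put $\mathcal E=\|\nu-v\|^2$. The equation for $\phi$ gives $2\frac{d}{dt}\int\phi p_t=\int(|\nu|_D^2-|\nu-v|_D^2)p_t$. We integrate this identity and subtract the same identity for the geodesic, which yields

$$
\Sigma=\frac{\mathcal W(p_0,p_\tau^*)^2}{\tau}+\mathcal E+2\int dx\,\phi(x,\tau)(p_\tau-p_\tau^*).\tag{18}
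$$

By Taylor's formula along an optimal coupling, the last term is at most $C(\Delta+\Delta^2)$ in absolute value.

Next, couple the random path that follows $\nu$ to the flow of $v$ from the same initial point. Since $v$ is Lipschitz, Grönwall's inequality gives $\mathcal W(p_t,p_t^*)\le C\sqrt{\mathcal E}$ for all $t$.

Write the violated identity as $\mathcal DF=0$. Choose a smooth compactly supported $\chi(x,t)$ with $\iint\chi\,\mathcal DF^*=1$, and let the ball contain its spatial support. The field $\Xi=\mathcal D^\dagger\chi$ satisfies $\iint\Xi\cdot(F-F^*)=-1$ for every spring force. Define

$$
\Psi_i=\frac{\Xi_i}{\mu_ip_t^*},\qquad \Theta=\sum_i\big[\Psi_i(\mu_iF_i-v_i)+D_i\partial_i\Psi_i\big].\tag{19}
$$

Integration by parts gives

$$
\iint\Theta p_t=\iint\Psi\cdot(\nu-v)p_t,\qquad \iint\Theta p_t^*=-1 .
$$

The first integral is at most $C\sqrt{\mathcal E}$ in absolute value. The function $\Theta$ has Lipschitz constant at most $C(1+K)$, so the two integrals differ by at most $C(1+K)\sqrt{\mathcal E}$. Hence $\mathcal E\ge c(1+K)^{-2}$, and Eq. (17) follows from Eq. (18).

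Thus locality strictly raises the speed limit at every finite stiffness. By Result 1, no positive correction can hold uniformly in $K$.

## IV. Subsystems and information thermodynamics

### A. Trade-off between partial entropy productions

Now prescribe only a final density $p_\tau^*$ with finite second moment. There are spring protocols with $p_\tau\to p_\tau^*$ and $\limsup\Sigma_i\le a_i$ if and only if a single coupling $\Pi$ of $p_0$ and $p_\tau^*$ satisfies

$$
a_i\ge\frac1{D_i\tau}\int(x_i-y_i)^2\,\Pi(dx,dy)\qquad(i=1,\dots,n).\tag{20}
$$

Necessity holds for arbitrary forces. It follows from the compactness argument of Sec. III A and the Cauchy–Schwarz inequality in time. For sufficiency, apply Result 1 to straight paths whose end points have law $\Pi$.

For any weights $\lambda_i\ge0$, the infimum over such sequences is therefore

$$
\inf\sum_i\lambda_i\Sigma_i=\frac1\tau\min_\Pi\int\sum_i\frac{\lambda_i}{D_i}(x_i-y_i)^2\,\Pi(dx,dy).\tag{21}
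$$

For two subsystems under arbitrary forces, the corresponding trade-off was obtained in Ref. [8]. Equation (21) shows that it is unchanged when the forces are conservative, pairwise, harmonic in the coupling and confined to a spanning tree.

Let $\lambda_i$ be the indicator of a subsystem. Any coupling of its marginals extends to a coupling of the full distributions, so Eq. (21) becomes the squared distance between the marginals divided by $\tau$. The subsystem bound of Ref. [4] is thus also the exact infimum for spring protocols.

### B. Maxwell's demon with a single spring

Let $x_1$ be an engine and $x_2$ a memory, with equal mobilities and temperatures. Let $\Phi$ be the monotone map between the initial and final marginals of the memory. Kamijima *et al.* showed that minimizing first $\Sigma_2$ and then $\Sigma_1$ gives [8]

$$
\Sigma_2=\frac{\mathcal W(p_0^{(2)},p_\tau^{*(2)})^2}{\tau},\qquad
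\Sigma_1=\frac1\tau\int dx_2\,p_0^{(2)}(x_2)\,\mathcal W\big(p_0(\cdot|x_2),p_\tau^*(\cdot|\Phi(x_2))\big)^2 .\tag{22}
$$

These are the values of the right-hand side of Eq. (20) for the Knothe–Rosenblatt coupling. The protocol in Ref. [8] attains them exactly, and for correlated states it uses a nonconservative force.

By Eq. (20), both values can be approached simultaneously with the potential $U_1(x_1,t)+U_2(x_2,t)+J(t)(x_1-x_2)^2/2$. Nonconservative forces therefore do not lower the infimum of the cost of finite-time measurement or feedback.

## V. Examples

### A. Parity state on a chain

Let $G$ be a chain, let $D_i=D$ for all $i$, and take

$$
p_0=g,\qquad p_\tau^*=g(x)\Big[1+\prod_{i=1}^n\operatorname{sgn}x_i\Big].
$$

All marginals of $n-1$ coordinates are unchanged, so the target differs from $p_0$ only by an $n$-body correlation.

Whenever the product of signs is negative, reverse the coordinate of smallest modulus. This map carries $p_0$ to $p_\tau^*$ with mean squared displacement $2\,\mathbb E\min_ix_i^2$. The hazard rate of $|x_i|$ increases from the value $\sqrt{2/\pi}/s$, so $\mathbb E\min_ix_i^2\le\pi s^2/n^2$. Result 1 gives

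$$
\inf\Sigma\le\frac{2\pi s^2}{n^2D\tau}.\tag{23}
$$

Although the correlation involves the whole chain and the springs join only neighbors, the infimum vanishes as $n$ grows.

### B. Two temperatures

Let $n=2$ and $T_1\ne T_2$. Take $p_0=p_\tau^*$ to be a centered Gaussian whose inverse covariance $\Lambda$ has $\Lambda_{12}\ne0$. The geodesic is constant, and $F_i^*=-T_i(\Lambda x)_i$ violates the first of Eqs. (16). No potential can hold this state without dissipation, which is the effect studied in Ref. [16].

The proof of Result 2 here uses only the symmetry of $\partial_jF_i$. It therefore gives $\Sigma\ge c(1+K)^{-2}-C(\Delta+\Delta^2)$ for every conservative protocol. Result 1 shows that the infimum over all stiffnesses is zero.

More generally, for any two states covered by Result 1, the infimum over conservative protocols is $\mathcal W(p_0,p_\tau^*)^2/\tau$. Heat conduction between the baths adds nothing to it.

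## VI. Discussion

We have shown that one-body potentials and springs on a connected graph reach, in the limit, every combination of partial entropy productions that arbitrary forces can reach. A continuous coordinate can store information in displacements that are arbitrarily small and therefore cheap. The shears use this capacity to make the whole configuration available to each particle before its wells are split or merged. This is how the protocol avoids the loss of correlations discussed in Refs. [13,14]. Spins with finitely many states have no such capacity, so there is no conflict with Ref. [15].

Result 1 concerns an infimum, and the final distribution is approached rather than reached exactly. The one-body potentials become stiff and contain many wells, whose number can grow exponentially with $n$. Result 2 shows that diverging stiffness is unavoidable in general, but we have not proved that its exponent is optimal.

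The sharp dependence on $K$ remains open. So does the case in which the spring constants are fixed and only the one-body potentials are driven.

## Appendix A: Comparison of two Fokker–Planck flows

Write $H(p|q)=\int p\ln(p/q)$. Let $q_t$ be a positive solution of Eq. (1) with another drift $b$ in place of $(\mu_iF_i)_i$, and let $u_i=b_i-D_i\partial_i\ln q_t$ be its mean local velocity. Put $m_i=\mu_iF_i-b_i$ and $r=\nu-u$.

Since $D_i\partial_i\ln(p_t/q_t)=m_i-r_i$, integration by parts gives

$$
\frac{d}{dt}H(p_t|q_t)=\int dx\,p_t\sum_i\frac{r_i(m_i-r_i)}{D_i}.
$$

On any time interval, the initial and final relative entropies therefore satisfy

$$
H_{\rm out}+\|r-m/2\|^2=H_{\rm in}+\|m\|^2/4 .\tag{A1}
$$

In particular,

$$
H(p_t|q_t)\le H_{\rm in}+\|m\|^2/4,\qquad \|\nu-u\|\le\sqrt{H_{\rm in}}+\|m\| .\tag{A2}
$$

Equation (A1) can also be obtained without assumptions on boundary terms. For a diffusion with finite initial entropy and square-integrable drift $b$, the time reversal is a diffusion with drift $b-2u$ [24,25]. Computing the relative entropy of the two path laws by Girsanov's formula, once forwards and once backwards, gives Eq. (A1). This applies in every use below, since the drifts grow at most linearly, the initial laws have finite entropy and second moment, and $H_{\rm in}<\infty$.

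## Appendix B: Gathering and release

Let $\zeta$ have density $g$ for the gathering stage, and let it be uniform on a cube $[-L,L]^n$ for the release stage. Let $c(\zeta)$ round each coordinate to the nearest point of a finite symmetric grid of spacing $h\le1$. For the cube, the grid ends at $\pm L$. Put

$$
Z_t=\zeta+\frac t\delta\big(c(\zeta)-\zeta\big),\qquad \alpha=\mathbb E|c(\zeta)-\zeta|_D^2 .
$$

Let $\bar q_t$ be the density of $Z_t+\epsilon\xi$, where $\xi$ is an independent standard Gaussian vector. It is a product density, and it solves the continuity equation with velocity $u_i=\mathbb E[\dot Z_i\,|\,Z_i+\epsilon\xi_i=x_i]$. It therefore solves Eq. (1) exactly with the one-body force

$$
\mu_iF_i=\mathbb E\big[\dot Z_i+D_i(Z_i-x_i)/\epsilon^2\,\big|\,Z_i+\epsilon\xi_i=x_i\big].\tag{B1}
$$

The release stage uses $\bar q_{\delta-t}$, with the sign of $\dot Z$ reversed.

The force (B1) is smooth and grows at most linearly. This is clear for the cube. For Gaussian $\zeta$, let $\bar q_t^{(i)}$ be the $i$th marginal. Jensen's inequality gives $\exp(\mathbb E[\zeta_i^2|x_i]/4s^2)\le C/\bar q_t^{(i)}(x_i)\le Ce^{Cx_i^2}$, with constants depending on $\epsilon$, which proves the linear growth.

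In the gathering stage, $p_0\le2C_0\bar q_0$ for small $\epsilon$. Linearity and positivity of Eq. (1) give $p_t\le2C_0\bar q_t$, and hence $\|u\|^2\le2C_0\alpha/\delta$. In the release stage, $|u_i|\le h/\delta$, so $\|u\|^2\le Ch^2/\delta$ for any input distribution.

Let $\psi$ be Lipschitz and bounded between two positive constants, with $\sum_iD_i(\partial_i\ln\psi)^2\le\ell^2$. Define $\hat q_t=\psi\bar q_t/N_t$, where $N_t=\int\psi\bar q_t$. Then

$$
H(p_t|\hat q_t)=H(p_t|\bar q_t)-\int p_t\ln\psi+\ln N_t .
$$

We bound the change of each term over the stage.

- By Eq. (A1) with $m=0$, the first term decreases by $\|\nu-u\|^2\ge\|\nu\|^2/2-\|u\|^2$.
- The second term changes by at most $\ell\sqrt\delta\,\|\nu\|\le\ell^2\delta+\|\nu\|^2/4$.
- The third term changes by at most $C_\psi\sqrt\alpha$, uniformly in $\epsilon$.

For either stage, we obtain

$$
H(p_{\rm out}|\hat q_{\rm out})+\frac{\|\nu\|^2}4\le H(p_{\rm in}|\hat q_{\rm in})+\ell^2\delta+\|u\|^2+C_\psi\sqrt\alpha .\tag{B2}
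$$

Finally, let $w$ be the distribution on the grid with $w(a)\propto\psi(a)\Pr[c(\zeta)=a]$. At the grid end of the stage, the ratio of $w*\mathcal N_\epsilon$ to $\hat q$ lies between two positive constants independent of $\epsilon$. It tends to one uniformly within distance $\rho$ of the grid points. If $p$ concentrates on that neighborhood as $\epsilon\to0$, then

$$
H(p|w*\mathcal N_\epsilon)-H(p|\hat q)\to0 .\tag{B3}
$$

## Appendix C: Tracking of the Gaussian mixture

Fix the labels and trajectories. Assume (L1), (L2) and $p_\delta\le C'q_\delta$, with $C'$ independent of $\epsilon$. Let $\mathcal G_t$ be the set of points within distance $\rho$ of some $z^\omega(t)$. We prove that, under the force (12), the probability of ever leaving $\mathcal G_t$ tends to zero and $\|m\|\to0$. We call a quantity *negligible* if it vanishes faster than every power of $\epsilon$.

Let $\langle\cdot\rangle_x$ be the average with weights proportional to $\gamma_\omega e^{-|x-z^\omega|^2/2\epsilon^2}$. The mixture (10) has velocity $u=\langle\dot z\rangle_x$ and drift $b_i=\langle\dot z_i+D_i(z_i-x_i)/\epsilon^2\rangle_x$. Subtracting this drift from Eq. (12) gives

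$$
m_i=\langle R_i\rangle_{x_i}-\langle R_i\rangle_x+\mu_i\sum_jJ_{ij}\big(x_j-\langle z_j\rangle_x\big).\tag{C1}
$$

Everywhere, $|R_i|\le C\epsilon^{-2}$ and $|m|,|b|\le C\epsilon^{-2}(1+|x|)$.

*The mismatch on $\mathcal G_t$.* Fix $x\in\mathcal G_t$, and let $S=\{\omega:|z_i^\omega-x_i|\le2\rho\}$. In both averages, the total weight outside $S$ is at most $e^{-3\rho^2/2\epsilon^2}/\min_\omega\gamma_\omega$, which is negligible. We may therefore restrict both averages to $S$.

In case (L2a), the restricted averages of $R_i$ differ by at most $C\mathbf 1_{\mathcal T}$. In case (L2b), the two sets of weights are proportional on $S$, so the restricted averages coincide. The same weight estimate gives $|x-\langle z\rangle_x|\le2\rho$ up to a negligible error.

Hence $|m|\le C\rho^2\epsilon^{-2}\mathbf 1_{\mathcal T}$ on $\mathcal G_t$, up to a negligible error, and

$$
\int dt\,\sup_{\mathcal G_t}|m|_D^2=O(\rho^5/\epsilon^4)=O(\epsilon^{1/2}).\tag{C2}
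$$

*The exit probability.* Let $Q$ be the law of the diffusion with drift $b$ and marginals $q_t$. Divide time into steps of length $\epsilon^4$. At each division point, the probability of being farther than $\rho/2$ from all centers is negligible. Within one step and before exit, the drift and the motion of the centers contribute a displacement $O(\epsilon^2)$. Exit then requires a Brownian displacement of at least $\rho/4$, which also has negligible probability. There are $O(\epsilon^{-4})$ steps, so $Q(\text{exit})$ is negligible.

Let $P$ be the law of the actual process. Up to the exit time, Girsanov's formula expresses $dP/dQ$ as $p_\delta/q_\delta$ times an exponential martingale. By Eq. (C2), the quadratic variation of its exponent is at most one for small $\epsilon$. The second moment of $dP/dQ$ under $Q$ is therefore at most $4C'^2$. The Cauchy–Schwarz inequality gives $P(\text{exit})\le2C'Q(\text{exit})^{1/2}$, which is negligible.

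*The mismatch outside $\mathcal G_t$.* The drift (12) equals $-D_ix_i/\epsilon^2$ plus a term bounded by $C\epsilon^{-2}(1+\rho|x|)$. Itô's formula therefore bounds the fourth moment of $p_t$ uniformly in $t$ and small $\epsilon$. The contribution of the complement of $\mathcal G_t$ to $\|m\|^2$ is at most $C\epsilon^{-4}P(\text{exit})^{1/2}$, which is negligible. Together with Eq. (C2), this proves $\|m\|\to0$.

## Appendix D: Completion of the proof of Result 1

Let $Y$ be as in (ii), and fix $\eta>0$. By density of simple functions and of piecewise linear curves, there is a random path $\tilde Y$ taking finitely many piecewise linear values such that

$$
\mathbb E\Big[|\tilde Y_0-Y_0|^2+\int_0^\tau dt\,|\dot{\tilde Y}-\dot Y|^2\Big]\le\eta^2 .
$$

Choose a cube and a function $\psi'$ as in Appendix B so that the density $p'\propto\psi'\mathbf 1_{[-L,L]^n}$ is within $\eta$ of $p_\tau^*$ in $L^1$ and in $\mathcal W$. This is possible because $p_\tau^*$ has a density and, by (ii), a finite second moment.

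For each large integer $k$, we make the following choices in order.

1. Choose a Lipschitz $\psi$ with $0<\inf\psi$, $\psi\le C_0$, $N:=\int\psi g\ge1/2$ and $H(p_0|\psi g/N)\le1/k$. To obtain it, approximate $\max(p_0/g,\vartheta)$ in $L^1(g)$ by Lipschitz functions with values in $[\vartheta,C_0]$. The upper limit of the relative entropy is at most $\ln(1+\vartheta)$, so a small $\vartheta$ suffices.

2. Choose $\delta\le1/k$ with $\ell^2\delta\le1/k$ for both $\psi$ and $\psi'$.

3. Choose the grids so that the last two terms of Eq. (B2) are at most $1/k$ in both stages. Require also that the grid distributions $w$ and $w'$ lie within $1/k$ of $\psi g/N$ and $p'$ in $\mathcal W$, and that $\mathbb E\,\psi(c(\zeta))\ge1/4$ in the gathering stage.

4. Couple $A\sim w$ optimally to $Y_0$ and $B\sim w'$ optimally to $Y_\tau$, and put
$$
y(t)=\tilde Y_t+\Big(1-\frac t\tau\Big)(A-\tilde Y_0)+\frac t\tau(B-\tilde Y_\tau).
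$$
The labels are the values of $(\tilde Y,A,B)$ with positive probability, and $\gamma_\omega$ are their probabilities. Rescale time to $[2\delta,\tau-2\delta]$ and apply Sec. III B, perturbing positions and velocities by at most $1/k$.

5. Choose $\epsilon\le1/k$ so small that all errors that vanish as $\epsilon\to0$ are at most $1/k$.

All limits below are taken as $k\to\infty$ at fixed $\eta$.

*Gathering stage.* Equations (B2) and (B3) show that its entropy production and $H(p_\delta|q_\delta)$ tend to zero. Moreover, $p_\delta\le2C_0\bar q_\delta\le C'q_\delta$ with $C'$ independent of $\epsilon$, so Appendix C applies.

*Middle stage.* Appendix C and Eq. (A2) give

$$
\sup_tH(p_t|q_t)\to0,\qquad \|\nu-u\|\to0 .\tag{D1}
$$

It remains to estimate $\int u_i^2p_t$. We have $|\dot z^\omega|\le C(1+|A|)$, with $C$ independent of $k$. The law of $A$ is at most $4C_0$ times that of $c(\zeta)$, and $|c(\zeta)|\le|\zeta|+\sqrt n$. Hence $\sum_\omega\gamma_\omega e^{\theta_0|\dot z^\omega|^2}$ is bounded uniformly in $k$ and $t$ for some $\theta_0>0$. For $0<\theta\le\theta_0/2$, the Gibbs variational inequality and Jensen's inequality give

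$$
\int u_i^2p_t\le\frac1\theta\Big[H(p_t|q_t)+\ln\sum_\omega\gamma_\omega e^{\theta(\dot z_i^\omega)^2}\Big]\le\frac{H(p_t|q_t)}\theta+\sum_\omega\gamma_\omega(\dot z_i^\omega)^2+C\theta .\tag{D2}
$$

The densities $\psi g/N$ are bounded by $2C_0g$ and converge to $p_0$ in $L^1$, so $\mathcal W(w,p_0)\to0$. Thus $y$ differs from $Y$ by at most $C\eta+o(1)$ in the norm used to choose $\tilde Y$, with $C$ independent of $\eta$. The two added windows contribute only $O(\delta)$ to the action. Letting $k\to\infty$ and then $\theta\to0$, we find that the middle stage contributes at most $(\mathcal A_i[Y]^{1/2}+C\eta)^2$ to $\limsup\Sigma_i$.

*Release stage.* By Appendix C, $p_{\tau-\delta}$ concentrates near the grid. Equations (D1), (B3) and (B2) then show that the entropy production of this stage and $H(p_\tau|\hat q_{\rm out})$ tend to zero. Since $\hat q_{\rm out}\to p'$ in $L^1$, Pinsker's inequality gives $p_\tau\to p'$ in $L^1$. The densities $\hat q_{\rm out}$ have uniformly Gaussian tails. The variational inequality applied to $|x|^2\mathbf 1_{\{|x|>a\}}$, with $a$ large, shows that the second moments also converge. Hence $p_\tau\to p'$ in $\mathcal W$.

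*Intermediate times.* Uniformly on $[2\delta,\tau-2\delta]$, Eq. (D1) gives $p_t-q_t\to0$ in $L^1$, while $\mathcal W(q_t,p_t^*)\le C\eta+o(1)$.

We finally let $\eta\to0$ along a diagonal sequence. This gives Eq. (8) and all the convergence statements in (iii). By (L1), the total time during which a spring is on tends to zero. ∎
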